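\documentclass{amsart}
\usepackage{amssymb}

\def\sH{{\mathfrak H}} \def\sL{{\mathfrak L}} \def\sN{{\mathfrak N}}
\def\sE{{\mathfrak E}} \def\sK{{\mathfrak K}} \def\sX{{\mathfrak X}}
\def\dC{{\mathbb C}} \def\dD{{\mathbb D}} \def\dT{{\mathbb T}}
\def\cC{{\mathcal C}} \def\cH{{\mathcal H}} \def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}} \def\cO{{\mathcal O}} \def\cS{{\mathcal S}}
\def\bK{{\mathbf K}} \def\bB{{\mathbf B}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\zx}{{[*]}}
\newcommand{\zp}{{[\perp]}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
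\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\begin{document}

\title[Kre\u{\i}n's formula for unitary boundary pairs]
{Generalized coresolvents in Kre\u{\i}n spaces and Kre\u{\i}n's formula
for arbitrary unitary boundary pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baidiuk, Derkach and Hassi parametrized the generalized coresolvents of a
nonstandard isometric operator in a Pontryagin space by a Kre\u{\i}n type
formula attached to an ordinary boundary triple. We extend this theorem to
Kre\u{\i}n spaces, with exit spaces of any negative index, and then to all
unitary boundary pairs for which the coefficients of the formula are defined.
For an unbounded pair the formula itself misses some generalized coresolvents.
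The main result says that, in separable spaces, every one of them is recovered,
with the correct negative index, when the formula is summed in the sense of
Abel. The parameter is unique precisely when the pair is ordinary. In Pontryagin
spaces the representation holds on the whole domain; in Kre\u{\i}n spaces it is
local, and an example shows that this cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}

Generalized coresolvents of an isometric operator $V$ in a Pontryagin space
$\sH$ were described by M.G.~Kre\u{\i}n and H.~Langer \cite{L71,KL72} when $V$ is
\emph{standard}, that is, when its domain and range are orthocomplemented.
Standard operators in Kre\u{\i}n spaces were treated by A.~Dijksma, H.~Langer and
H.~de~Snoo \cite{DLS90}, and nonstandard operators in Pontryagin spaces by
P.~Sorjonen \cite{Sor85} and O.~Nitz \cite{N00}. Boundary triples were brought to
this problem by M.M.~Malamud and V.I.~Mogilevskii \cite{MM03} and, in the
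indefinite case, by D.~Baidiuk \cite{B13,B15}. Our starting point is the theorem
of D.~Baidiuk, V.~Derkach and S.~Hassi \cite[Theorem~4.8]{BDH}. It states that for
an \emph{ordinary} boundary triple in a \emph{Pontryagin} space the formula
\begin{equation}\label{eq:Krein}
 \bK_z=(I-zV_2)^{-1}+\gamma_2(1/z)\,\e(z)\bigl(I-\Theta(\bar z)^*\e(z)\bigr)^{-1}
 \gamma_1(\bar z)^\zx
\end{equation}
gives a bijection between the generalized coresolvents whose minimal exit space
has negative index $k<\infty$ and the generalized Schur functions $\e\in\cS_k$
for which the inverse exists. Here $\Theta$ is the Weyl function, $\gamma_1$,
$\gamma_2$ are the $\gamma$-fields, and $V_2$ is a fixed extension of $V$.

Following the theory for symmetric operators \cite{DHMS06,DHMS09}, the paper
\cite{BDH} also introduces \emph{unitary boundary pairs} $(\sL,\G)$, in which the
boundary mapping $\G$ may be unbounded and multivalued. Every generalized Schur
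function is the Weyl function of such a pair. The resolvent formulas available
for these pairs, \cite[Theorem~4.2]{BDH} and \cite[Theorem~5.9]{DHM17}, concern
extensions given by boundary conditions. They do not describe all generalized
coresolvents, since an extension need not lie in $\dom\G$ and may therefore have
no boundary values.

The purpose of this paper is to remove both hypotheses from
\cite[Theorem~4.8]{BDH}. In Section~\ref{sec3} the bijective description is proved
for ordinary triples of closed isometric relations in Kre\u{\i}n spaces, on
arbitrary domains and for all $k\le\infty$; see Theorem~\ref{thm:ord}. The main
result is Theorem~\ref{thm:main}. It shows that for \emph{any} unitary boundary
pair the generalized coresolvents are exactly the Abel limits
\begin{equation}\label{eq:Abel}
 \bK_z=(I-zV_2)^{-1}+\lim_{r\uparrow1}\gamma_2(1/z)\,r\e(z)
 \bigl(I-r\Theta(\bar z)^*\e(z)\bigr)^{-1}\gamma_1(\bar z)^\zx ,
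\end{equation}
taken in the $*$-strong topology. The negative index of the minimal exit space
is the least $k$ for which $\e$ can be chosen in $\cS_k$; for $k=\infty$ the
parameter is a holomorphic family of linear relations. No invertibility is
required at $r=1$. For this theorem the spaces are assumed to be separable, and
one works near a point at which the coefficients of \eqref{eq:Krein} are defined.
In a Pontryagin space all but finitely many points of the disc have this
property.

The form of this result is sharp in several respects. Formula \eqref{eq:Krein} is
a bijection only for ordinary triples. The limit in \eqref{eq:Abel} is needed
whenever $\dom\G$ is not closed, and for a nonordinary pair each generalized
coresolvent has uncountably many parameters (Theorem~\ref{thm:sharp}). Strong
convergence cannot be replaced by norm convergence. Finally, for finite $k$ the
representation holds on the whole domain if $\sH$ is a Pontryagin space, but in
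general only locally if $\sH$ is a Kre\u{\i}n space (Examples~\ref{ex:norm}
and~\ref{ex:local}).

The main step is made in Section~\ref{sec4}. A unitary extension is approached
along a bounded path of finite rank perturbations of a fixed extension, and this
path is cut into small steps of rank one. When $\G$ is unbounded, these steps can
be produced by mutually orthogonal vectors of the boundary space. We take these
vectors as the eigenvectors of a single unitary operator $X$. As $r\uparrow1$, the
boundary condition $u_2=rXu_1$ then performs the steps one after another.

\section{Preliminaries}\label{sec2}

\subsection{Linear relations in Kre\u{\i}n spaces}
We use the terminology of \cite{AI89}. Each Kre\u{\i}n space carries a fixed
fundamental symmetry and the corresponding Hilbert norm. Kre\u{\i}n space adjoints
and orthogonal companions are marked by $\zx$ and $\zp$, and $\kappa_-$ is the
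negative index, with values in $\{0,1,\dots,\infty\}$. \emph{Invertible} means
having a bounded everywhere defined inverse. Convergence is \emph{$*$-strong} if
the operators and their adjoints converge strongly. In a Hilbert space
$v\otimes v=(\cdot,v)v$. For closed subspaces $M$, $N$ of a Kre\u{\i}n space $\sK$
one has, by \cite[Theorem~IV.4.8]{Kato},
\begin{equation}\label{eq:dual}
\begin{aligned}
 M+N=\sK\ &\Longrightarrow\ (M\cap N)^\zp=M^\zp+N^\zp,\\
 M\dotplus N=\sK\ &\Longrightarrow\ M^\zp\dotplus N^\zp=\sK .
\end{aligned}
\end{equation}

Let $\sH$ be a Kre\u{\i}n space. The pairs $\wh f=\{f,f'\}$ form a Kre\u{\i}n space
$\sH^2$ with $[\wh f,\wh g]=[f,g]-[f',g']$. Operators are identified with their
graphs. A linear relation $V\subset\sH^2$ is \emph{isometric} if $V\subset V^\zp$
and \emph{unitary} if $V=V^\zp$. Throughout, $V$ is a closed isometric relation in
$\sH$, and $\cO$ is a domain in the unit disc $\dD$. Put $z^\circ=1/\bar z$,
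$\Omega=(\cO\cup\cO^\circ)\setminus\{\infty\}$, and
\[
 \ell_z\wh f=f-zf',\qquad E_z=\ker\ell_z,\qquad E_\infty=\sH\times\{0\}.
\]
Then $E_z^\zp=E_{z^\circ}$. For a closed relation $W$ in $\sH$ the condition
$z\in\rho(W^{-1})$ means that $W\dotplus E_z=\sH^2$, and then
$(I-zW)^{-1}=I+z(W^{-1}-z)^{-1}$.

\subsection{Holomorphic families and generalized Schur functions}
A family $\tau(z)$, $z\in\cO$, of closed subspaces of a Kre\u{\i}n space is
\emph{holomorphic} if locally $\tau(z)=\ran\Phi(z)$, where $\Phi$ is a holomorphic
operator function whose values are bounded below. We always extend it by
$\tau(z^\circ):=\tau(z)^\zp$. Let $\sq_-\tau\le\infty$ be the supremum of the
numbers of negative eigenvalues of the matrices
\begin{equation}\label{eq:Gram}
 \left(\frac{[\wh u_j,\wh u_l]}{1-z_j\bar z_l}\right)_{j,l=1}^n,
 \qquad z_j\in\Omega,\quad z_j\bar z_l\ne1,\quad \wh u_j\in\tau(z_j).
\end{equation}
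By continuity, this number is unaffected by the removal of finitely many points.
It is also invariant under automorphisms of $\dD$, which change \eqref{eq:Gram} by
a diagonal congruence.

Let $\sL_1$, $\sL_2$ be Hilbert spaces, and equip $\sL=\sL_1\times\sL_2$ with the
inner product $[\wh u,\wh v]=(u_1,v_1)-(u_2,v_2)$. For $0<r<1$ and $\tau\subset\sL$
put $\delta_r\{u_1,u_2\}=\{u_1,ru_2\}$ and $r\tau=\delta_r\tau$. The class $\cS_k$
consists of the $\bB(\sL_1,\sL_2)$-valued functions $\e$, holomorphic on a
subdomain of $\dD$, for which the kernel $(I-\e(z)\e(w)^*)/(1-z\bar w)$ has $k$
negative squares. By the Kre\u{\i}n--Langer theorem \cite{KL72,ADRS97},
$\e=sb^{-1}$, where $s$ is a Schur function on $\dD$ and $b$ is a product of $k$
Blaschke--Potapov factors of rank one.

\begin{lemma}\label{lem:Schur}
Let $\tau$ be a holomorphic family in $\sL$ and let $k<\infty$. Then $\sq_-\tau=k$
if and only if, outside a finite set, $\tau(z)$ is the graph of $\e(z)$ for some
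$\e\in\cS_k$. Moreover, one always has $\sq_-(r\tau)\le\sq_-\tau$.
\end{lemma}

\begin{proof}
Suppose that $\tau$ is the graph of a holomorphic function $\e$. After an
automorphism of $\dD$, $\e$ is holomorphic at $0$. Since
$\tau(w^\circ)=\{\{\e(w)^*v,v\}:v\in\sL_2\}$, the number $\sq_-\tau$ counts the
negative squares of the kernel
\[
 \begin{pmatrix}
 \dfrac{I-\e(z)\e(w)^*}{1-z\bar w}&\dfrac{\e(z)-\e(\bar w)}{z-\bar w}\\[3mm]
 \dfrac{\e(\bar z)^*-\e(w)^*}{z-\bar w}&\dfrac{I-\e(\bar z)^*\e(\bar w)}{1-z\bar w}
 \end{pmatrix}.
\]
By \cite[Theorem~2.5.2]{ADRS97} this kernel has $k$ negative squares if and only
if its upper left entry has.

It remains to see that $\sq_-\tau=k$ makes $\tau(z)$ a graph outside a finite set;
cf.\ \cite[Lemma~3.6, Proposition~3.7]{BDH}. The subspace $\tau(z)$ contains a
closed nonnegative subspace of codimension at most $k$, on which
$\|u_2\|\le\|u_1\|$. Hence the projection $\tau(z)\to\sL_1$ has closed range. If it
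is not injective, then $\tau(z)$ contains a nonzero $\{0,v\}$. If it is not onto,
then $\tau(z^\circ)$ contains a nonzero $\{v,0\}$. For nonzero $v_j$ the matrix
$\bigl((v_j,v_l)/(1-z_j\bar z_l)\bigr)$ is positive definite when the $z_j$ are
distinct points of $\dD$, and negative definite when they are distinct points
outside $\overline\dD$. Thus each of the two failures occurs for at most $k$
points $z\ne0$. Elsewhere $\tau(z)$ is the graph of $\Phi_2(z)\Phi_1(z)^{-1}$, where
$\Phi_1$, $\Phi_2$ are the components of $\Phi$. The last assertion follows from
\[
 I-r^2\e(z)\e(w)^*=r^2\bigl(I-\e(z)\e(w)^*\bigr)+(1-r^2)I.\qedhere
\]
\end{proof}

\subsection{Unitary boundary pairs}\label{sec:pairs}
The next definition is \cite[Definition~3.1]{BDH}, read in a Kre\u{\i}n space.

\begin{definition}
Let $\G\subset\sH^2\times\sL$ be a linear relation with $\ker\G=V$. Then $(\sL,\G)$
is a \emph{unitary boundary pair} for $V$ if $\G$ equals its orthogonal companion
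with respect to the form $[\wh f,\wh g]-[\wh u,\wh v]$. The pair is \emph{ordinary},
or an \emph{ordinary boundary triple}, if $\ran\G=\sL$. A point $z\in\dD$ is
\emph{regular} for the pair if $\{\wh f,\wh u\}\mapsto\{\ell_z\wh f,u_2\}$ maps $\G$
bijectively onto $\sH\times\sL_2$.
\end{definition}

In particular, Green's identity $[\wh f,\wh g]=[\wh u,\wh v]$ holds on $\G$. By
\cite{Sh76}, $V=(\dom\G)^\zp$, $\mul\G=(\ran\G)^\zp$, and $\dom\G$ is closed exactly
when $\ran\G$ is closed. Thus for an ordinary pair $\G$ is a bounded operator from
$V^\zp$ onto $\sL$. For an isometric operator in a Pontryagin space, at most
$\kappa_-(\sH)$ points of $\dD$ fail to be regular
\cite[Proposition~3.4, Theorem~3.15]{BDH}.

The regular points form an open set. On this set $\G$ is given by
\begin{equation}\label{eq:coef}
 f=g+zf',\qquad f'=R^0_zg+\alpha(z)u_2,\qquad u_1=\beta(z)g+\theta(z)u_2,
\end{equation}
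with arbitrary $g\in\sH$, $u_2\in\sL_2$ and bounded holomorphic coefficients. By
\eqref{eq:dual} the map $\{\wh f,\wh u\}\mapsto\{f'-\bar zf,u_1\}$ is then a
bijection of $\G$ onto $\sH\times\sL_1$. The elements of $\G$ with $f'=\bar zf$
define $\gamma_1(\bar z)u_1=f$ and $\Theta(\bar z)u_1=u_2$. Those with $f=zf'$ define
$\gamma_2(1/z)u_2=f$, and those with $u_2=0$ define the extension $V_2$. These
definitions and Green's identity give
\begin{equation}\label{eq:dict}
\begin{gathered}
 I+zR_z^0=(I-zV_2)^{-1},\qquad z\alpha(z)=\gamma_2(1/z),\\
 \beta(z)=\gamma_1(\bar z)^\zx,\qquad \theta(z)=\Theta(\bar z)^\zx .
\end{gathered}
\end{equation}
Apart from the count of nonregular points, this subsection remains valid when
$\sL_1$, $\sL_2$ are Kre\u{\i}n spaces. This generality is allowed in
Section~\ref{sec3} only.

\section{Generalized coresolvents in Kre\u{\i}n spaces}\label{sec3}

\subsection{An intrinsic characterization}

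\begin{definition}
A function $\bK_z=I+zR_z$ is a \emph{generalized coresolvent} of $V$ on $\cO$ if
there are a Kre\u{\i}n space $\sE$ and a unitary relation $W\supset V$ in
$\wt\sH=\sH[+]\sE$ such that $\cO\subset\rho(W^{-1})$ and
\begin{equation}\label{eq:rep}
 R_z=P_\sH(W^{-1}-z)^{-1}{\upharpoonright}\sH,\quad\text{that is,}\quad
 \bK_z=P_\sH(I-zW)^{-1}{\upharpoonright}\sH,\qquad z\in\cO.
\end{equation}
The least possible value of $\kappa_-(\sE)$ is the \emph{index} of $\bK$. By
\eqref{eq:dual}, $\Omega\subset\rho(W^{-1})$. The representation is \emph{minimal}
if the subspaces $P_\sE(W^{-1}-z)^{-1}\sH$, $z\in\Omega$, span a dense subspace of
$\sE$.
\end{definition}

Unitary relations are admitted, as in the proof of \cite[Theorem~4.8]{BDH}. If
$0\in\cO$, then $W$ is automatically a bounded unitary operator. Generalized
coresolvents of finite index $k$ are called $k$-regular in \cite{BDH}.

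With any holomorphic $R:\cO\to\bB(\sH)$ and $\bK_z=I+zR_z$ associate the holomorphic
family $V_\bullet$ (the \v{S}traus family) given by
\begin{equation}\label{eq:Vz}
 V_z=\{\{\bK_zg,R_zg\}:g\in\sH\},\qquad
 V_{z^\circ}=V_z^\zp=\{\{R_z^\zx g,\bK_z^\zx g\}:g\in\sH\}
\end{equation}
for $z\in\cO$. Note that $V_z\dotplus E_z=\sH^2$ for $z\in\cO\cup\cO^\circ$.

\begin{theorem}\label{thm:intr}
Let $R:\cO\to\bB(\sH)$ be holomorphic. Then $\bK_z=I+zR_z$ is a generalized
coresolvent of $V$ on $\cO$ if and only if
\begin{equation}\label{eq:proper}
 V\subset V_z\subset V^\zp,\qquad z\in\cO.
\end{equation}
In this case $\bK$ has a minimal representation, and in every minimal
representation $\kappa_-(\sE)$ equals both $\sq_-V_\bullet$ and the index of $\bK$.
\end{theorem}

\begin{proof}
{\bf 1.} \emph{Consequences of a representation.}
Let $W$ be any unitary relation satisfying \eqref{eq:rep}. Then
\begin{equation}\label{eq:lift}
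 V_z=\{\wh f\in\sH^2:\ \wh f+\{ze,e\}\in W\text{ for some }e\in\sE\},\qquad z\in\Omega,
\end{equation}
and here $e=P_\sE(W^{-1}-z)^{-1}\ell_z\wh f$. For $z\in\cO$ this is \eqref{eq:rep}.
For the other $z$ the right side is orthogonal to $V_{z^\circ}$, so it lies in
$V_z$; it equals $V_z$ because its sum with $E_z$ is $\sH^2$. As $W$ is neutral,
elements $\wh f_j\in V_{z_j}$ and the corresponding $e_j$ satisfy
\begin{equation}\label{eq:ee}
 [\wh f_j,\wh f_l]=(1-z_j\bar z_l)[e_j,e_l].
\end{equation}
Hence $\sq_-V_\bullet\le\kappa_-(\sE)$. For a minimal representation equality
holds, because every finite-dimensional negative subspace of $\sE$ can be
approximated within the span of such $e_j$, with $z_j\bar z_l\ne1$.

If $V\subset W$, then \eqref{eq:lift} gives $V\subset V_z$ for all $z\in\Omega$, and
\eqref{eq:proper} follows. Conversely, let \eqref{eq:proper} hold and let the
representation be minimal. Fix $z\in\cO$ and $\wh f\in V\subset V_z$. Then $\wh f$ is
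orthogonal to all $V_w$, $w\in\Omega$. By \eqref{eq:ee} and minimality the
corresponding $e$ vanishes, so $\wh f\in W$. It therefore remains to find a minimal
representation \eqref{eq:rep} for an arbitrary holomorphic $R$.

{\bf 2.} \emph{Existence of a representation.}
The Cayley transform $\{f,f'\}\mapsto\{f-f',i(f+f')\}$ is a bijection between
unitary relations $W$ and selfadjoint relations $A$. With $\lambda=i(z+1)/(z-1)$,
\[
 (A-\lambda)^{-1}=\frac{1-z}{2i}\bigl(I-(1-z)(W^{-1}-z)^{-1}\bigr).
\]
Accordingly, put $N(\lambda)=\frac{1-z}{2i}(I-(1-z)R_z)$ for $z\in\cO$, and
$N(\bar\lambda)=N(\lambda)^\zx$. This defines $N$ on an open set $\Pi$ symmetric
about the real axis. We need bounded operators $\mathcal R_\lambda$,
$\lambda\in\Pi$, in a Kre\u{\i}n space containing $\sH$, such that
\begin{equation}\label{eq:pseudo}
 \mathcal R_\lambda-\mathcal R_\mu=(\lambda-\mu)\mathcal R_\lambda\mathcal R_\mu,\qquad
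 \mathcal R_\lambda^\zx=\mathcal R_{\bar\lambda},\qquad
 P_\sH\mathcal R_\lambda{\upharpoonright}\sH=N(\lambda).
\end{equation}
Indeed, $A=\mathcal R_\lambda^{-1}+\lambda$ is then independent of $\lambda$ and
selfadjoint.

Let $\mathcal B$ be the Hilbert space of holomorphic $\phi:\Pi\to\sH$ which are
square integrable for area measure with the weight
$e^{-|\lambda|^2}(1+\|N(\lambda)\|)^{-2}$. It contains the constants and the
functions $N(\cdot)h$, and point evaluations are locally uniformly bounded. On the
Hilbert space $\sX=\sH\oplus\mathcal B$ define
\[
 \Delta_\mu\{h,\phi\}=\Bigl\{\phi(\mu),\frac{\phi(\cdot)-\phi(\mu)}{\cdot-\mu}\Bigr\}.
\]
By Cauchy's estimate near $\mu$ these operators are bounded, and they satisfy the
resolvent identity. With $Bh=\{h,N(\cdot)h\}$ and $C\{h,\phi\}=h$ one has $CB=I$ and
$C\Delta_\lambda B=N(\lambda)$. Equip $\sX\times\sX$ with the Kre\u{\i}n space inner
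product $[\{x,y\},\{x',y'\}]=(x,y')+(y,x')$. Then $h\mapsto2^{-1/2}\{Bh,C^\zx h\}$ is
a bounded isometric embedding of $\sH$, and
$\mathcal R_\lambda=\Delta_\lambda\oplus\Delta_{\bar\lambda}^*$ satisfies
\eqref{eq:pseudo}.

{\bf 3.} \emph{Reduction to a minimal representation.}
The closed span $\sX_0$ of $\sH$ and all $\mathcal R_\lambda\sH$ is invariant under
each $\mathcal R_\mu$. Let $G$ be its Gram operator, and let $S$, $T$ be the
restrictions of $\mathcal R_\mu$, $\mathcal R_{\bar\mu}$ to $\sX_0$. Since $GS=T^*G$,
\[
 (S^*|G|S)^2\le\|S\|^2S^*G^2S\le\|S\|^2\|T\|^2G^2 .
\]
Taking square roots gives $S^*|G|S\le\|S\|\,\|T\|\,|G|$. Hence the $\mathcal R_\mu$
induce bounded operators on the completion of $\sX_0/\ker G$ in the norm
$\||G|^{1/2}x\|$. This completion is a Kre\u{\i}n space containing $\sH$. In it
\eqref{eq:pseudo} still holds, and the representation is minimal.
\end{proof}

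By the identity theorem a minimal representation stays minimal when $\cO$ is
replaced by a subdomain. So the index does not change under restriction.

\subsection{Kre\u{\i}n's formula and ordinary boundary triples}
Let $\cO$ consist of regular points of a unitary boundary pair $(\sL,\G)$. Put
$M(z)=\{\{\theta(z)u,u\}:u\in\sL_2\}$. A holomorphic family $\tau$ in $\sL$ is called
\emph{admissible} if $\tau(z)\dotplus M(z)=\sL$ on $\cO$, that is, if
$\Phi_1-\theta\Phi_2$ is invertible. Equivalently,
\begin{equation}\label{eq:omega}
 \tau(z)=\{\{v+\theta(z)\omega(z)v,\ \omega(z)v\}:v\in\sL_1\}
\end{equation}
for a holomorphic $\omega:\cO\to\bB(\sL_1,\sL_2)$, namely
$\omega=\Phi_2(\Phi_1-\theta\Phi_2)^{-1}$. For such $\tau$ put
\begin{equation}\label{eq:Ktau}
 R^\tau_z=R_z^0+\alpha(z)\omega(z)\beta(z),\qquad \bK^\tau_z=I+zR^\tau_z .
\end{equation}
If $\tau$ is the graph of $\e$, then by \eqref{eq:dict} this is \eqref{eq:Krein}.

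\begin{lemma}\label{lem:adm}
If $\tau$ is admissible, then $\bK^\tau$ is a generalized coresolvent of $V$ on $\cO$
with $V_z=\G^{-1}\tau(z)$ for $z\in\cO\cup\cO^\circ$. Its index is at most
$\sq_-\tau$, with equality if the pair is ordinary.
\end{lemma}

\begin{proof}
Let $z\in\cO$. By \eqref{eq:coef} and \eqref{eq:omega}, an element of $\G$ has
$\wh u\in\tau(z)$ exactly when $u_2=\omega(z)\beta(z)g$. Hence
$V_z=\G^{-1}\tau(z)$, and \eqref{eq:proper} holds. Green's identity gives
$\G^{-1}\tau(z^\circ)\subset V_{z^\circ}$. Moreover, $\dom\G+E_{z^\circ}=\sH^2$,
$M(z)^\zp=\G(E_{z^\circ})$, and $\tau(z^\circ)\dotplus M(z)^\zp=\sL$ by
\eqref{eq:dual}. Therefore $\G^{-1}\tau(z^\circ)+E_{z^\circ}=\sH^2$, and the
inclusion is an equality. Now apply Green's identity to the matrices
\eqref{eq:Gram} and use Theorem~\ref{thm:intr}.
\end{proof}

\begin{theorem}\label{thm:ord}
Let $(\sL,\G)$ be an ordinary boundary triple for a closed isometric relation $V$
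in a Kre\u{\i}n space, let $\cO$ consist of regular points, and let $k\le\infty$.
Then $\tau\mapsto\bK^\tau$ is a bijection from the admissible families with
$\sq_-\tau=k$ onto the generalized coresolvents of $V$ on $\cO$ of index $k$. Its
inverse is given by $\tau(z)=\G V_z$.
\end{theorem}

\begin{proof}
In view of Lemma~\ref{lem:adm} only surjectivity needs proof. Let $\bK$ be a
generalized coresolvent. By \eqref{eq:proper} and \eqref{eq:coef},
\[
 \G\{\bK_zg,R_zg\}=\{\beta(z)g+\theta(z)\psi(z)g,\ \psi(z)g\},\qquad
 R_z=R_z^0+\alpha(z)\psi(z),
\]
with a holomorphic $\psi:\cO\to\bB(\sH,\sL_2)$. If $\beta(z)g=0$, then the element
\eqref{eq:coef} with $u_2=0$ has $\wh u=0$, so that $\wh f\in V\subset V_z$. Thus
$\wh f=\{\bK_zg,R_zg\}$ and $\psi(z)g=0$. Since $\ran\G=\sL$, the operator $\beta(z)$
is onto, and so it has local holomorphic right inverses. Hence $\psi=\omega\beta$
with a holomorphic $\omega$, and $\bK=\bK^\tau$ for the family \eqref{eq:omega}.
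\end{proof}

Theorem~\ref{thm:ord} applies near every point at which there is anything to
describe.

\begin{proposition}
If $V$ has a generalized coresolvent near $z_0\in\dD$, then $V$ has an ordinary
boundary triple, with Kre\u{\i}n spaces $\sL_1$, $\sL_2$, for which $z_0$ is regular.
\end{proposition}

\begin{proof}
The quotient $\sK=V^\zp/V$ is a Kre\u{\i}n space; let $P_\pm$ be its fundamental
projections. By \eqref{eq:proper}, $V^\zp=V_{z_0}\dotplus(E_{z_0}\cap V^\zp)$. So
$\ell_{z_0}V^\zp=\sH$, and $E_{z_0}\cap V^\zp$ is mapped isomorphically onto a closed
subspace $N\subset\sK$. The spectral theorem for the Gram operator of $N$ gives
$N=N_+\oplus N_-$, where $N_+$ is nonnegative, $N_-$ is nonpositive, and the sum is
orthogonal in both inner products. The subspace $N'=P_+N_+\oplus P_-N_-$ is closed
and invariant under $P_\pm$. The Hilbert space projection onto $N'$ sends
$n_++n_-$ to $P_+n_++P_-n_-$, so it maps $N$ bijectively onto $N'$. Take
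$\sL_1=N'^{\perp}$, take for $\sL_2$ the space $N'$ with the opposite inner product,
and let $\G$ be the quotient map.
\end{proof}

\begin{remark}
For Pontryagin $\sH$, Hilbert $\sL_j$ and finite $k$, Theorem~\ref{thm:ord} and
Lemma~\ref{lem:Schur} give \cite[Theorem~4.8]{BDH}; the formula outside $\dD$ follows
from $\bK_{z^\circ}=I-\bK_z^\zx$. The closest results in Kre\u{\i}n spaces are
\cite{DLS90} for standard isometries and V.~Derkach's descriptions of generalized
resolvents of symmetric operators and relations \cite{D95,D99}. Steps 2 and 3 of
the proof of Theorem~\ref{thm:intr} use known devices. For realizations of
holomorphic functions see \cite{Mit78,Az84,DLS87}; the passage to the completed
quotient rests on a lemma going back to M.G.~Kre\u{\i}n, cf.\ \cite{DLS87b}.
\end{remark}

\section{Unitary extensions as Abel limits}\label{sec4}

From now on all spaces are separable and $\sL_1$, $\sL_2$ are Hilbert spaces.

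\subsection{Two preparatory lemmas}
For Hilbert space operators put
\[
 c(X)=(I+X)(I-X)^{-1},\qquad \cC(Q)=2(I+Q)^{-1}-I .
\]
The involution $\cC$ maps bounded accretive operators ($\re Q\ge0$) to
contractions, with Lipschitz constant $2$. It maps bounded skew-adjoint operators
onto the unitary operators $Y$ for which $I+Y$ is invertible.

\begin{lemma}\label{lem:key}
Let $\cH$, $\sN$ be Hilbert spaces and let $D\in\bB(\cH,\sN)$ have dense range. For a
unitary operator $X$ in $\cH$ and $0<r<1$ put $Q(r)=Dc(rX)D^*$.
\begin{enumerate}
\item Let $\ran D=\sN$ and let $Y$ be unitary in $\sN$. Then there is a unitary $X$
such that $\|\cC(Q(r))-Y\|\to0$ as $r\uparrow1$.
\item Let $\ran D\ne\sN$ and let $Y_s$, $s\ge0$, be a norm continuous family of
unitary operators in $\sN$, with $Y_s-I$ of finite rank. Then there are a unitary
$X$ and a function $s(r)\to\infty$ such that $\|\cC(Q(r))-Y_{s(r)}\|\to0$ as
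$r\uparrow1$.
\end{enumerate}
In addition one can require $Xx=\xi x$ for a given $\xi\in\dT\setminus\{\pm1\}$ and a
given vector $x$, where $x\in\ker D$ in case {\rm(i)} and $x\notin\ran D^*$ in case
{\rm(ii)}.
\end{lemma}

\begin{proof}
(i) Put $X=\xi I$ on $\ker D$; we may then assume that $D$ is invertible. With
$p=D^{-*}(u_1-u_2)$ and $q=D(u_1+u_2)$, the map
$\{u_1,u_2\}\mapsto\frac12\{p+q,p-q\}$ is an isomorphism of the Kre\u{\i}n spaces
$\cH^2$ and $\sN^2$. The preimage of $Y$ is a unitary relation in a Hilbert space,
hence a unitary operator $X$. The image of $rX$ is $\cC(Q(r))$. It tends to $Y$ in
the gap metric and therefore in norm.

(ii) We proceed in four steps.

{\bf 1.} \emph{Steps of rank one.}
Let $Q=-Q^*$ be bounded, $v\in\sN$ and $\sigma=\pm1$. For $y\ge0$ the formula for the
inverse of a rank one perturbation gives
\[
 \Bigl\|\cC\Bigl(Q+\frac{v\otimes v}{y-i\sigma}\Bigr)-\cC(Q)\Bigr\|
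 =\frac{2\|(I+Q)^{-1}v\|\,\|(I-Q)^{-1}v\|}{|y-i\sigma+((I+Q)^{-1}v,v)|}.
\]
The denominator increases with $y$, because $\re((I+Q)^{-1}v,v)\ge0$. Thus
\begin{equation}\label{eq:arc}
 \Bigl\|\cC\Bigl(Q+\frac{v\otimes v}{y-i\sigma}\Bigr)-\cC(Q)\Bigr\|
 \le\|\cC(Q+i\sigma\,v\otimes v)-\cC(Q)\|,\qquad y\ge0 .
\end{equation}

{\bf 2.} \emph{Finite chains.}
Let $Q=-Q^*$ and $Y-I$ have finite rank, where $Y$ is unitary and
$\|\cC(Q)-Y\|<\eta$. We claim that there is a chain
\[
 Q^{(0)}=Q,\qquad Q^{(l)}=Q^{(l-1)}\pm i\,v_l\otimes v_l,\qquad l=1,\dots,m,\quad m\ge1,
\]
such that $\|\cC(Q^{(l)})-Y\|<\eta$ for all $l$ and $\cC(Q^{(m)})$ is as close to $Y$
as we please. Write
$\cC(Q)^{-1}Y=\prod_{l=1}^m(I+(\zeta_l-1)e_l\otimes e_l)$ with orthonormal $e_l$,
$\zeta_l\in\dT$ and $|\zeta_l-1|<\eta$. Let $Y^{(l)}$ be the product of $\cC(Q)$ and the
first $l$ factors. Then $\|Y^{(l)}-Y\|<\eta$. If $I+Y^{(l-1)}$ is invertible, so is
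$I+Y^{(l)}$, except for at most one value of $\zeta_l$. After arbitrarily small
successive changes of the $\zeta_l$ within $\dT$, all $Q^{(l)}=\cC(Y^{(l)})$ are
defined. They are skew-adjoint, and consecutive ones differ by operators of rank
at most one. This proves the claim.

{\bf 3.} \emph{Choice of orthogonal vectors.}
Let $\cF\subset\cH$ be finite-dimensional, with $\cF\cap\ran D^*=\{0\}$. For any
$v\in\sN$ and $\delta>0$ there is a vector $x'$ with
\begin{equation}\label{eq:select}
 x'\perp\cF,\qquad \|Dx'-v\|<\delta,\qquad \|Dx'\|<\delta\|x'\|,\qquad
 x'\notin\cF+\ran D^* .
\end{equation}
Indeed, $D\cF^\perp$ is dense, since $h\perp D\cF^\perp$ implies $D^*h\in\cF$ and so
$h=0$. Also $D$ is not bounded below on $\cF^\perp$, since $\ran D$ is not closed.
Hence the two inequalities define a nonempty open subset of $\cF^\perp$. This set
is not contained in $\cF+\ran D^*$, for otherwise $\ran D^*$ would have finite
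codimension and would be closed. Note that $\cF+\dC x'$ again meets $\ran D^*$
trivially.

Choose $s_1<s_2<\cdots$ tending to $\infty$, and $\eta_n\to0$, such that $\eta_1=3$
and $\|Y_{s_n}-Y_{s_{n-1}}\|<\eta_n$ for $n\ge2$. We construct signs $\sigma_j$,
nonzero orthogonal vectors $x_j$, and the operators
\[
 Q_j=\sum_{l\le j}i\sigma_l\,Dx_l\otimes Dx_l .
\]
Let $x_1$ be the positive multiple of $x$, and $\sigma_1$ the sign, for which
$i\sigma_1\|x_1\|^2=c(\xi)$. Stage $n=1,2,\dots$ starts with the last constructed
$Q_j$, which satisfies $\|\cC(Q_j)-Y_{s_n}\|<\eta_n$. Step~2 supplies a chain
starting at $Q_j$ whose $\cC$-images lie at distance less than $\eta_n$ from
$Y_{s_n}$, the last one also at distance less than $\eta_{n+1}$ from $Y_{s_{n+1}}$.
These finitely many conditions are open in the vectors $v_l$. By
\eqref{eq:select} they persist when the $v_l$ are replaced, one after another, by
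$Dx_{j+1},\dots,Dx_{j+m}$ with suitable new orthogonal vectors. This completes stage
$n$.

We impose one more condition on these choices. Put $t_1=1$. Just before $x_j$,
$j\ge2$, is chosen, fix $t_j\in(0,t_{j-1}/2)$ satisfying the first of the
inequalities
\begin{equation}\label{eq:scales}
 t_j\sum_{l<j}\|x_l\|^2\|Dx_l\|^2\le2^{-j},\qquad
 \|Dx_j\|^2\le2^{-j}t_j\|x_j\|^2 .
\end{equation}
Then take $\delta$ in \eqref{eq:select} so small that the second holds as well.

{\bf 4.} \emph{The operator $X$.}
Put $Xx_j=\xi_jx_j$, where $c(\xi_j)=i\sigma_j\|x_j\|^2$, and $X=-I$ on the orthogonal
complement of all $x_j$. Then $X$ is unitary and $Xx=\xi x$. With $t=(1-r)/(1+r)$
one has $c(r\zeta)=t+(1-t^2)c(\zeta)/(1+tc(\zeta))$, and hence
\[
 Q(r)=tDD^*+(1-t^2)\Sigma(t),\qquad
 \Sigma(t)=\sum_{l=1}^\infty\frac{Dx_l\otimes Dx_l}{t\|x_l\|^2-i\sigma_l}.
\]
The operator $\Sigma(t)$ is bounded and accretive, so that
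$\|\Sigma(t)(I+\Sigma(t))^{-1}\|\le1$. The resolvent identity now gives
$\|\cC(Q(r))-\cC(\Sigma(t))\|\le2t\|D\|^2+2t^2$.

Let $t_{j+1}<t\le t_j$, $j\ge2$, and let $x_j$ belong to stage $n$. Use
$|(y-i\sigma)^{-1}-i\sigma|\le y$ for the terms with $l<j$, and
$|y-i\sigma|^{-1}\le1/y$ for those with $l>j$. By \eqref{eq:scales},
\[
 \Bigl\|\Sigma(t)-Q_{j-1}-\frac{Dx_j\otimes Dx_j}{t\|x_j\|^2-i\sigma_j}\Bigr\|\le2^{1-j}.
\]
Both $\cC(Q_{j-1})$ and $\cC(Q_j)$ are within $\eta_n$ of $Y_{s_n}$. So \eqref{eq:arc}
yields $\|\cC(\Sigma(t))-Y_{s_n}\|\le3\eta_n+2^{2-j}$. Put $s(r)=s_n$. As $r\uparrow1$,
both $j$ and $n$ tend to infinity, and (ii) follows.
\end{proof}

The second lemma supplies the path. It is an analog of Kaplansky's density
theorem for the unitary operators that fix a possibly degenerate subspace. Let
$\sN$ be a closed subspace of $\sH$, regarded as a Hilbert space, and let
$\iota:\sN\to\sH$ be the embedding. Then $\iota^\zx$ is onto and has kernel $\sN^\zp$.
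Hence
\[
 \cJ=\{\iota A\iota^\zx:A\in\bB(\sN)\}
\]
is the closed algebra of all operators that vanish on $\sN^\zp$ and have range in
$\sN$, and $A$ depends boundedly on $\iota A\iota^\zx$. If a bounded unitary operator
$U$ is the identity on $\sN^\zp$, then so is $U^\zx$, and therefore $U\in I+\cJ$.

\begin{lemma}\label{lem:path}
Let $U\in I+\cJ$ be unitary in $\sH$. Then there is a bounded norm continuous family
$A_s\in\bB(\sN)$, $s\ge0$, of finite rank operators such that the operators
$U_s=I-\iota A_s\iota^\zx$ are unitary and tend $*$-strongly to $U$ as $s\to\infty$.
\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq:exp}
 U=\prod_{j=1}^3\exp(\iota S_j\iota^\zx),\qquad S_j=-S_j^*\in\bB(\sN).
\end{equation}
Indeed, let $p_s$ interpolate linearly between finite rank orthogonal projections
increasing to $I_\sN$, and define $U_s$ by replacing each $S_j$ by $p_sS_jp_s$.

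Write $\iota^\zx\iota=gJg$, where $g=|\iota^\zx\iota|^{1/2}$ and $J$ is a symmetry
commuting with $g$. The formula $\pi(\lambda I+\iota A\iota^\zx)=\lambda I+gAgJ$
defines a continuous homomorphism of $\dC I+\cJ$, which carries $\zx$ to the
$J$-adjoint. The operators $\iota A\iota^\zx$, $AgJg$ and $gAgJ$ have the same
nonzero spectrum. So $S$ and $\pi(S)$ have the same spectrum outside $1$ for
$S\in I+\cJ$.

Let $U=I-\iota A\iota^\zx$. Let $q_\delta$ be the spectral projection of $g$ for
$[\delta,\infty)$, and put $T_\delta=I-\iota q_\delta Aq_\delta\iota^\zx$. Since
$\|g-gq_\delta\|\le\delta$, we have $\pi(T_\delta)\to\pi(U)$ in norm as
$\delta\downarrow0$. Thus for small $\delta$ the operator $T_\delta$ is invertible
and the spectrum of $T_\delta^\zx T_\delta$ is close to $1$. The power series about
$1$ then defines a unitary operator
\[
 U'=T_\delta(T_\delta^\zx T_\delta)^{-1/2}\in I+\cJ,
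\]
and $\pi(U')\to\pi(U)$ in norm. For small $\delta$ the spectrum of the unitary
operator $U'^{-1}U$ is therefore close to $1$. Its logarithm is a $\zx$-skew element
of $\cJ$, which gives the last factor in \eqref{eq:exp}.

The subspace $\sN_\delta=\ran q_\delta$ has an invertible Gram operator, so
$\sH=\sN_\delta[+]\sN_\delta^\zp$. The operator $U'$ is the identity on the second
summand. On the Kre\u{\i}n space $\sN_\delta$ fix a fundamental symmetry $J_\delta$ and
take the corresponding polar decomposition $U'=U''|U'|$. Unitarity of $U'$ implies
that $\log|U'|$ anticommutes with $J_\delta$ and that $U''$ commutes with $J_\delta$.
So both factors are exponentials of bounded $\zx$-skew operators in $\sN_\delta$.
Extended by zero, these belong to $\cJ$, and \eqref{eq:exp} follows.
\end{proof}

\subsection{Canonical unitary extensions}
Let $0$ be a regular point of $(\sL,\G)$, put $H=\theta(0)$, and assume that
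\begin{equation}\label{eq:kerH}
 \dim\ker H=\dim\ker H^* .
\end{equation}
Then the polar decomposition of $H$ has a unitary factor. We use this factor to
identify $\sL_1$ and $\sL_2$ with one Hilbert space $\cH$, so that $H\ge0$.

\begin{theorem}\label{thm:can}
Under these assumptions, let $W\in\bB(\sH)$ be any unitary extension of $V$. Then
there is a unitary operator $X$ in $\cH$ with the following properties. For $r$
close to $1$ the operator $I-rXH$ is invertible, and $W_r:=\G^{-1}(rX)$ belongs to
$\bB(\sH)$. As $r\uparrow1$, the operators $W_r$ remain bounded and tend $*$-strongly
to $W$.
\end{theorem}

\begin{proof}
{\bf 1.} \emph{A normal form of $\G$.}
Put $a=(u_1-u_2)/\sqrt2$ and $b=(u_1+u_2)/\sqrt2$, so that
$[\wh u,\wh u]=2\re(a,b)$. Since $u_1=\beta(0)f+Hu_2$ and $I+H$ is invertible, the
map $\{\wh f,\wh u\}\mapsto\{f,b\}$ is a bijection of $\G$ onto $\sH\times\cH$. By
\eqref{eq:dual} so is $\{\wh f,\wh u\}\mapsto\{f',b\}$. Hence the condition $b=0$
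defines a bounded unitary operator $W_0$, and $\G$ has the form
$f'=W_0(f-Fb)$, $a=G_0f+H_0b$ with bounded coefficients. Here
$H_0=(H-I)(H+I)^{-1}$ is selfadjoint. Green's identity reads
$2\re[f,Fb]-[Fb,Fb]=2\re(a,b)$, so $G_0=F^\zx$ and $H_0=-\frac12F^\zx F$.

Let $\sN$ be the closure of $\ran F$ and write $F=\iota D$, where
$D\in\bB(\cH,\sN)$ has dense range. With $B=\frac12\iota^\zx\iota$, the relation $\G$
is given by
\begin{equation}\label{eq:normal}
 f'=W_0(f-\iota Db),\qquad a=D^*(\iota^\zx f-BDb),\qquad f\in\sH,\ b\in\cH .
\end{equation}
In particular $V=W_0{\upharpoonright}\sN^\zp$. Thus $U:=W_0^{-1}W$ belongs to $I+\cJ$.

{\bf 2.} \emph{A formula for $W_r$.}
Let $X$ be unitary. Put $Q(r)=Dc(rX)D^*$, $C=I-B$ and
$Z(r)=\frac12(I-\cC(Q(r)))=(I+Q(r))^{-1}Q(r)$. We have
\[
 \sqrt2\,(u_2-rXu_1)=(I-rX)(b-c(rX)a).
\]
Taking $f=0$ shows that $I-rXH$ is invertible exactly when $I+c(rX)D^*BD$ is. This
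is equivalent to the invertibility of $I+Q(r)B=(I+Q(r))(I-Z(r)C)$. In that case
the equation $b=c(rX)a$ has a unique solution for each $f$, and it satisfies
$(I+Q(r)B)Db=Q(r)\iota^\zx f$. Hence
\begin{equation}\label{eq:Wr}
 W_r=W_0\bigl(I-\iota\,(I-Z(r)C)^{-1}Z(r)\,\iota^\zx\bigr).
\end{equation}

{\bf 3.} \emph{Passage to Hilbert space unitary operators.}
Let $I-\iota A\iota^\zx$ be unitary in $\sH$. This means that
$A+A^*=2A^*BA=2ABA^*$. With $P=I-BA$ we get $\re(Px,Ax)=0$, so
\[
 \|(P\pm A)x\|^2=\|Px\|^2+\|Ax\|^2 .
\]
As $x=Px+BAx$, both operators $P\pm A=I+(\pm I-B)A$ are bounded below. The same
holds with $A^*$ in place of $A$. Hence $I+A(\pm I-B)$ is right invertible, and then
so is $I+(\pm I-B)A$. Consequently $P\pm A$ are invertible, and
\[
 Y(A):=(P-A)(P+A)^{-1}=I-2A(I+CA)^{-1}
\]
is unitary in $\sN$. For $Z=\frac12(I-Y(A))=(I+AC)^{-1}A$ one has
\begin{equation}\label{eq:ZA}
 (I-ZC)^{-1}=I+AC,\qquad (I-ZC)^{-1}Z=A .
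\end{equation}

{\bf 4.} \emph{Choice of $X$.}
Suppose that $\ran D\ne\sN$. Take $A_s$ and $U_s$ from Lemma~\ref{lem:path}, and
apply Lemma~\ref{lem:key}(ii) to $Y_s=Y(A_s)$. With $Z_s=\frac12(I-Y_s)$ we obtain
$\|Z(r)-Z_{s(r)}\|\to0$. By \eqref{eq:ZA} the inverses $(I-Z_sC)^{-1}$ are uniformly
bounded. So $I-Z(r)C$ is invertible for $r$ close to $1$, and \eqref{eq:Wr},
\eqref{eq:ZA} give $\|W_r-W_0U_{s(r)}\|\to0$. The assertion follows, because the
$U_s$ are bounded and tend $*$-strongly to $U$.

If $\ran D=\sN$, write $U=I-\iota A\iota^\zx$ and apply Lemma~\ref{lem:key}(i) to
$Y(A)$. The same argument gives $\|W_r-W\|\to0$.
\end{proof}

\section{Kre\u{\i}n's formula for unitary boundary pairs}\label{sec5}

\subsection{Description of generalized coresolvents}

\begin{definition}
Let $\cO$ consist of regular points of $(\sL,\G)$, and let $\tau$ be a holomorphic
family in $\sL$ on $\cO$. A function $\bK_z=I+zR_z$ is the \emph{Abel limit with
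parameter $\tau$} on $\cO$ if each point of $\cO$ has a neighborhood on which, for
some $r_0<1$, the families $r\tau$, $r_0<r<1$, are admissible, the operators
$R_z^{r\tau}$ are uniformly bounded, and $R_z^{r\tau}\to R_z$ $*$-strongly as
$r\uparrow1$.
\end{definition}

The family $\tau$ itself need not be admissible. We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $V$ be a closed isometric relation in a separable Kre\u{\i}n space $\sH$. Let
$(\sL,\G)$ be any unitary boundary pair for $V$ with separable Hilbert spaces
$\sL_1$, $\sL_2$, and let $\cO$ be a domain of regular points.
\begin{enumerate}
\item Every Abel limit with parameter $\tau$ on $\cO$ is a generalized coresolvent of
$V$ on $\cO$, of index at most $\sq_-\tau$.
\item Let $\bK$ be a generalized coresolvent of $V$ on $\cO$ of index $k\le\infty$,
and let $z_0\in\cO$. Then on some neighborhood $\cO'$ of $z_0$ the function $\bK$ is
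an Abel limit with a parameter $\tau$ satisfying $\sq_-\tau=k$.
\item If $\sH$ is a Pontryagin space and $k<\infty$, then {\rm(ii)} holds with
$\cO'=\cO$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf 1.} \emph{Proof of {\rm(i)}.}
The function $R$ is holomorphic by Vitali's theorem. By Lemmas~\ref{lem:Schur}
and~\ref{lem:adm}, each $\bK^{r\tau}$ locally satisfies \eqref{eq:proper} and has
index at most $\sq_-\tau$. Condition \eqref{eq:proper} says that both subspaces in
\eqref{eq:Vz} lie in $V^\zp$. It is preserved under $*$-strong limits, and so is any
bound on the number of negative eigenvalues of the matrices \eqref{eq:Gram} formed
from \eqref{eq:Vz}. Since the index can be computed on a subdomain, (i) follows
from Theorem~\ref{thm:intr}.

{\bf 2.} \emph{A boundary pair in the large space.}
For (ii) and (iii) we may assume $z_0=0$; cf.\ \cite[Section~3.4]{BDH}. Indeed,
\[
 \wh f\mapsto(1-|z_0|^2)^{-1/2}\{f-z_0f',\ f'-\bar z_0f\}
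\]
is unitary and takes $E_z$ to $E_\zeta$, where $\zeta=(z-z_0)/(1-\bar z_0z)$. Apply it
to $V$, to the unitary extensions of $V$, and to the first component of $\G$. The
parameters undergo only this change of variable, while $R_z$ and $R_z^{r\tau}$
undergo the same invertible affine substitution with scalar coefficients.

Take a minimal representation \eqref{eq:rep} of $\bK$. Then $\sE$ is separable,
$\kappa_-(\sE)=k$, and $W$ is bounded. Adding to $W$ the identity operator of
$\ell^2$, we may assume that in a fundamental decomposition $\sE=\sE_+[+]\sE_-$ the
space $\sE_+$ is infinite-dimensional. Define $\G'$ on $\sE^2$ by
\[
 \G'\{e,e'\}=\{e,e'\}\ \text{ on }\sE_+^2,\qquad
 \G'\{e,e'\}=\tfrac1{\sqrt3}\{2e'-e,\ e'-2e\}\ \text{ on }\sE_-^2,
\]
both boundary spaces being $\sE$ with its Hilbert inner product. This is an
ordinary triple for the relation $\{0\}$ in $\sE$. The point $0$ is regular for it,
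and its coefficient $\theta(0)$ is zero on $\sE_+$. So $\wt\G=\G\oplus\G'$ is a unitary
boundary pair for $V$, viewed in $\wt\sH$, for which $0$ is regular and
\eqref{eq:kerH} holds. Let $X$ and $W_r$ be given by Theorem~\ref{thm:can}, applied
to $\wt\G$ and $W$.

{\bf 3.} \emph{Choice of $\cO'$.}
We need a domain $\cO'$, $0\in\cO'\subset\cO$, such that
\begin{equation}\label{eq:stable}
 \limsup_{r\uparrow1}\|(I-zW_r)^{-1}\|<\infty,\qquad z\in\cO' .
\end{equation}
Since the $W_r$ are bounded, such an estimate is automatically locally uniform in
$z$, and a small disc about $0$ will do.

In case (iii), $\wt\sH$ is a Pontryagin space, and we claim that \eqref{eq:stable}
holds on $\cO$. By Green's identity $[W_rx,W_rx]\le[x,x]$. Suppose that $z\in\cO$,
$r_n\uparrow1$, $\|x_n\|=1$ and $(I-zW_{r_n})x_n\to0$. We may assume that $x_n$ tends
weakly to some $x$. Strong convergence of the adjoints gives $(I-zW)x=0$, so $x=0$.
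As $\kappa_-(\wt\sH)<\infty$, it follows that $[x_n,x_n]\to1$. This contradicts
\[
 [x_n,x_n]=|z|^2[W_{r_n}x_n,W_{r_n}x_n]+o(1)\le|z|^2[x_n,x_n]+o(1).
\]
Thus $I-zW_r$ is uniformly bounded below for $r$ close to $1$. The adjoint of a
contraction in a Pontryagin space is a contraction \cite[Section~1.3]{ADRS97}, so
the same argument applies to $I-\bar zW_r^\zx$. The claim follows.

{\bf 4.} \emph{The parameter.}
By means of $\G'$, identify the boundary space of $\wt\G$ with $\sL\times\sE^2$,
carrying the form $[\wh u,\wh u]+[\wh e,\wh e]$. The graph of $X$ becomes a subspace
$\Lambda=\Lambda^\zp$. The graph of $rX$ becomes
$\Lambda_r=(\delta_r\oplus d_r)\Lambda$, where $d_r=\G'^{-1}\delta_r\G'$ tends to $I$ in
norm. As in the coupling method of \cite{DHMS09}, define
\begin{equation}\label{eq:tau}
 \tau(z)=\{\wh u\in\sL:\ \{\wh u,\{ze,e\}\}\in\Lambda\text{ for some }e\in\sE\},
 \qquad z\in\cO'.
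\end{equation}
Thus $\wh u\in r\tau(z)$ exactly when $\{\wh u,\wh e\}\in\Lambda_r$ for some $\wh e$
with $\ell_zd_r^{-1}\wh e=0$.

Given $g\in\sH$, $h\in\sE$ and $v\in\sL_1$, consider the following problem for
$\{\wh f,\wh u\}\in\G$ and $\wh e\in\sE^2$:
\begin{equation}\label{eq:BVP}
 \ell_z\wh f=g,\qquad \ell_zd_r^{-1}\wh e=h,\qquad
 \{\wh u+\{v,0\},\ \wh e\}\in\Lambda_r .
\end{equation}
By the invertibility statement in Theorem~\ref{thm:can}, the third condition has
exactly one solution for each $v$ and each $x=f+e\in\wt\sH$. This solution depends
boundedly on $x$ and $v$, and for $v=0$ it satisfies $\wh f+\wh e=\{x,W_rx\}$. The
first two conditions thus become
\[
 L_{z,r}x=g+h+N_{z,r}v,
\]
where $L_{z,r}$, $N_{z,r}$ are bounded operators depending affinely on $z$, and
$\|L_{z,r}-(I-zW_r)\|\to0$ uniformly in $z\in\dD$. By \eqref{eq:stable}, near each
point of $\cO'$ and for $r$ close to $1$, the inverses $L_{z,r}^{-1}$ exist and are
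uniformly bounded. Consequently they tend $*$-strongly to $(I-zW)^{-1}$, and
\eqref{eq:BVP} has a unique solution, which is holomorphic in $z$.

For $g=h=0$ this says that for each $v$ there is exactly one $u_2$ with
$\{v+\theta(z)u_2,u_2\}\in r\tau(z)$, and that $v\mapsto u_2$ is bounded and
holomorphic in $z$. So $r\tau$ has the form \eqref{eq:omega}. Hence $r\tau$ is
admissible there, and $\tau$ is a holomorphic family on $\cO'$. For $v=h=0$ the
solution has $\wh f\in\G^{-1}(r\tau(z))$, and Lemma~\ref{lem:adm} gives
\[
 R_z^{r\tau}=P_\sH W_rL_{z,r}^{-1}{\upharpoonright}\sH\ \longrightarrow\
 P_\sH W(I-zW)^{-1}{\upharpoonright}\sH=R_z
\]
boundedly and $*$-strongly. Thus $\bK$ is the Abel limit with parameter $\tau$ on
$\cO'$.

{\bf 5.} \emph{The number of negative squares.}
Since \eqref{eq:BVP} is solvable for every $h$, we have
$\Lambda+(\sL\times E_z)=\sL\times\sE^2$, where now $E_z\subset\sE^2$. By
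\eqref{eq:dual},
\[
 \bigl(\Lambda\cap(\sL\times E_z)\bigr)^\zp=\Lambda+(\{0\}\times E_{z^\circ}).
\]
If $\wh u\in\tau(z)^\zp$, then $\{\wh u,0\}$ belongs to the left side. So for $z\ne0$
the vectors of $\tau(z^\circ)$ also have the form \eqref{eq:tau}, with $z^\circ$ in
place of $z$. As $\Lambda$ is neutral, every matrix \eqref{eq:Gram} is then a Gram
matrix $([e_j,e_l])$ of vectors in $\sE$. Hence $\sq_-\tau\le k$. The opposite
inequality follows from (i).
\end{proof}

By Lemma~\ref{lem:Schur} and \eqref{eq:dict}, in the setting of \cite{BDH} the theorem
reads as follows.

\begin{corollary}
Let $(\sL,\G)$ be any unitary boundary pair for a closed isometric operator $V$ in a
Pontryagin space, all spaces being separable. Let $\cO$ be a domain of regular
points and let $k<\infty$. Every generalized coresolvent of $V$ on $\cO$ of index $k$
has a representation \eqref{eq:Abel} with some $\e\in\cS_k$, valid at all points of
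$\cO$ other than the poles of $\e$. Conversely, every Abel limit with a parameter
$\e\in\cS_k$ is a generalized coresolvent of index at most $k$.
\end{corollary}

\begin{remark}
If $\sH$ is a Hilbert space and $k=0$, then $\Theta$ and $\e$ are contractive on $\dD$.
In this case the limit in \eqref{eq:Abel} is the Abel sum of the possibly divergent
series $\sum_{n\ge0}\gamma_2(1/z)\e(z)\bigl(\Theta(\bar z)^*\e(z)\bigr)^n\gamma_1(\bar z)^*$.
\end{remark}

\subsection{Sharpness of the description}

\begin{theorem}\label{thm:sharp}
Under the assumptions of Theorem~\ref{thm:main}, let $z_0\in\cO$.
\begin{enumerate}
\item If the pair is ordinary, then the Abel limit with parameter $\tau$ exists
exactly when $\tau$ is admissible, and it equals $\bK^\tau$. In particular, it
determines $\tau$.
\item If the pair is not ordinary, then for every $\bK$ there are uncountably many
parameters as in Theorem~\ref{thm:main}{\rm(ii)} or {\rm(iii)}, with distinct values
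at $z_0$.
\item If $\dom\G$ is not closed, then some generalized coresolvent of index $0$ near
$z_0$ is not of the form $\bK^\tau$ with admissible $\tau$ on any subdomain.
\item The map $\tau\mapsto\bK^\tau$ is a bijection from the germs at $z_0$ of admissible
families with $\sq_-\tau=0$ onto the germs of generalized coresolvents of index $0$
if and only if the pair is ordinary.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $z_0=0$.

(i) If $\tau$ is admissible, then $R^{r\tau}\to R^\tau$ locally uniformly in norm.
Conversely, let $\bK$ be an Abel limit with parameter $\tau$. Since $\G$ is bounded,
we may pass to the limit in Lemma~\ref{lem:adm}, using \eqref{eq:Vz}. This gives
$\G V_z\subset\tau(z)$ and $(\G V_z)^\zp=\G V_{z^\circ}\subset\tau(z)^\zp$. So
$\tau(z)=\G V_z$, and Theorem~\ref{thm:ord} applies.

(ii) Consider the normal form \eqref{eq:normal} of the pair $\wt\G$ from the proof of
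Theorem~\ref{thm:main}. It shows that
\[
 \ran\wt\G=\{\wh u:u_1-u_2\in\ran D^*\},\qquad
 \mul\wt\G=\{\{x,x\}:x\in\ker D\}.
\]
Since $\wt\G$ is not ordinary, $D$ is not invertible. If $D$ is onto, take
$0\ne x\in\ker D$; then $\{x,x\}\in\mul\wt\G=\mul\G\subset\sL$. Otherwise choose
$u\in\sL_2$ with $\{0,u\}\notin\ran\G$, which is possible because $\ran\G\ne\sL$ and
$\ran\G$ projects onto $\sL_1$. Put $x=\theta(0)u\in\sL_1$. Then $u\notin\ran D^*$ and
$x-u\in\ran D^*$, so $x\notin\ran D^*$. Moreover, $x$ is identified with
$|\theta(0)|u\in\sL_2$, so again $\{x,x\}\in\sL$.

In both cases Lemma~\ref{lem:key} allows us to require $Xx=\xi x$, for any
$\xi\in\dT\setminus\{\pm1\}$. Then $\wh w_\xi=\{x,\xi x\}\in\sL$ satisfies
$\{\wh w_\xi,0\}\in\Lambda$. By \eqref{eq:tau}, $\wh w_\xi\in\tau(z)\cap\tau(z)^\zp$ for
all $z$. Since $[\wh w_\xi,\wh w_{\xi'}]\ne0$ for $\xi\ne\xi'$, different $\xi$ give
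different subspaces $\tau(z)$.

(iii) Put $T=R_0^0$ and $F=\alpha(0)$. By Section~\ref{sec:pairs} the map
$\{f,u_2\}\mapsto\{f',u_1\}$ defined by $\G$ is isometric and onto, so that
$TT^\zx+FF^\zx=I$. As $\dom\G=\{\{f,Tf+Fu\}\}$ is not closed, there is a vector
$v\in\overline{\ran F}\setminus\ran F$. Then $T^\zx v\ne0$, and $v$ is orthogonal to
$\ran V$. For small $t>0$ the unitary operator $U=\exp(it[\cdot,v]v)$ equals
$I+\mu[\cdot,v]v$ with $\mu\ne0$. Replacing $f'$ by $Uf'$ in $\G$ gives another unitary
boundary pair for $V$, regular at $0$. By Lemma~\ref{lem:adm}, applied to this pair
and to $\e=0$, the function $(I-zUT)^{-1}$ is a generalized coresolvent of index $0$
near $0$. Its family $V_z\equiv UT$ does not lie in $\dom\G$, because
$\ran(UT-T)=\dC v$. By the same lemma it is not of the form $\bK^\tau$.

(iv) By Theorem~\ref{thm:ord} and (iii), only a nonordinary pair with closed domain
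remains to be considered. Such a pair has an element $\{x_1,x_2\}\in\mul\G$ with
$\|x_1\|=\|x_2\|=1$. By \eqref{eq:coef}, $\alpha(z)x_2=0$ and $\theta(z)x_2=x_1$. So
$\e=0$ and $\e=\frac12(\cdot,x_1)x_2$ are both admissible and give the same function.
\end{proof}

\begin{example}\label{ex:norm}
Norm convergence is not possible in general. Let $T=\operatorname{diag}(t_n)$ in
$\sH=\ell^2$, where $3/4\le t_n<1$ and $t_n\to1$. Put $S=(I-T^2)^{1/2}$. The equations
\begin{equation}\label{eq:ex}
 f'=Tf+Su_2,\qquad u_1=Sf-Tu_2
\end{equation}
define a unitary boundary pair for $V=\{0\}$, regular on $\dD$. Since $S$ is compact,
$\bK_z^\tau-(1-z)^{-1}I$ is compact for every admissible $\tau$. The generalized
coresolvent $\bK\equiv I$, which comes from a bilateral shift of infinite
multiplicity, is therefore not a norm limit of such functions at any $z\ne0$.
\end{example}

\begin{example}\label{ex:local}
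Theorem~\ref{thm:main}(iii) fails in Kre\u{\i}n spaces. Let $\sH=\ell^2\times\ell^2$,
with the first factor positive and the second negative. Define a unitary boundary
pair for $V=\{0\}$ by \eqref{eq:ex} on the first factor, and by \eqref{eq:ex} with $f$
and $f'$ interchanged on the second. The points $|z|<3/4$ are regular, and
\[
 \theta(z)=\bigl(-T+zS(I-zT)^{-1}S\bigr)\oplus\bigl(-T-S(T-z)^{-1}S\bigr),
\]
so that $I+\theta(z)$ is compact. Let $W$ be the unitary operator which multiplies
the vectors $(x,x)$ by $2$ and the vectors $(x,-x)$ by $1/2$. Then
$\bK_z=(I-zW)^{-1}$ is a generalized coresolvent of index $0$ on
$\cO=\{|z|<3/4,\ z\ne1/2\}$. The residue of $R_z=(W^{-1}-z)^{-1}$ at $1/2$ has
infinite rank.

Suppose that $\bK$ is an Abel limit on all of $\cO$ with $\sq_-\tau<\infty$. By
Lemma~\ref{lem:Schur}, $\tau$ is the graph of a function $\e=sb^{-1}$, where $s$ is a
Schur function and $b-I$ has finite rank. Then
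\[
 R^{r\tau}=R^0+r\alpha s\Psi_r^{-1}\beta,\qquad \Psi_r=b-r\theta s .
\]
The function $\Psi_r$ is holomorphic for $|z|<3/4$, and its values differ from the
invertible operators $I+rs(z)$ by compact operators. Fix a small circle about $1/2$
which avoids the poles of $\e$. By compactness, $\Psi_r$ is invertible on this circle
for all $r$ in some interval $(r_0,1)$.

We use two results of Gohberg and Sigal \cite{GS71} on holomorphic Fredholm
functions. By their Rouch\'e theorem, the total multiplicity $m$ of the zeros of
$\Psi_r$ inside the circle is finite and locally constant in $r$, hence constant. By
their local factorization theorem, near a zero $a$ the function $\Psi_r$ equals
$P_0+\sum_j(z-a)^{k_j}P_j$ up to invertible holomorphic factors. Here
$P_0,P_1,\dots$ are finitely many disjoint projections with sum $I$, those with
$j\ge1$ have rank one, and $\sum k_j$ is the multiplicity of $a$. It follows that
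$\oint R_z^{r\tau}\,dz$ has rank at most $m$. By bounded strong convergence the same
is true of $\oint R_z\,dz$, which is a contradiction.
\end{example}

\end{document}
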